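\documentclass{amsproc}
\usepackage{amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\im}{Im}

\begin{document}
\title{The elliptic Garnier system and plane Cremona transformations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ormerod and Rains defined an elliptic Garnier system by deforming a symmetric $2\times2$ difference equation with $4m+12$ singular points, and showed that for $m=1$ it gives a Lax pair for the elliptic Painlev\'e equation. We give a short proof of this theorem. One column of the matrix defining the linear problem is read as a point of the projective plane. In this coordinate the two basic deformations are a quadratic and a quintic Cremona transformation, whose product is a root translation in $W(E_8^{(1)})$. The explicit Lax matrix is obtained, for all $m$, from Cramer's rule.
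\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Discrete Painlev\'e equations have two standard descriptions. In the theory of Sakai \cite{Sakai} they are translations in an affine Weyl group, which acts by Cremona transformations on a plane blown up at nine points. The elliptic Painlev\'e equation is the case in which the points lie on a smooth cubic. In the isomonodromic description, of which \cite{JS} is a basic example, one starts from a Lax pair
\begin{equation}\label{lax}
Y(qz)=A(z)Y(z),\qquad \tilde Y(z)=R(z)Y(z),
\end{equation}
and the nonlinear equation is the compatibility condition
\begin{equation}\label{comp}
R(qz)A(z)=\tilde A(z)R(z).
\end{equation}

Ormerod and Rains \cite{OR} studied the systems with
\begin{equation}\label{product}
A(z)=B(\eta/qz)^{-1}B(z),
\end{equation}
where $B$ is a $2\times2$ matrix of theta functions whose determinant has $2m+6$ zeros $u_k$. They wrote $B$ explicitly in terms of its kernels at these zeros, and built deformations from two involutions, which modify $B$ on the left and on the right. Their main theorem \cite[Theorem 5.3]{OR} is that for $m=1$ the condition \eqref{comp} is the elliptic Painlev\'e equation. To prove it they change coordinates, compute each generator of the symmetry group in theta functions, locate eight base points on $(\mathbb{P}^1)^2$, and check that the generators become regular on the blowup.

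Earlier Lax pairs for this equation are due to Rains \cite{RainsIso} and Yamada \cite{Yamada09}. Yamada's scalar pair was simplified by Noumi, Tsujimoto and Yamada \cite{NTY}. A short compatibility proof for a pair of that kind is given in \cite{Yamada17}, which leaves open its relation to the system of \cite{OR}. A general explanation of Lax pairs such as \eqref{product} comes from the work of Rains on sheaves on commutative and noncommutative rational surfaces \cite{RainsHitchin,RainsNC}, where the moduli space is identified by means of a derived equivalence. For equations lower in Sakai's list, moduli spaces of linear problems and their modifications have been matched with Sakai's surfaces in \cite{AB,DST}, among other places.

Our proof rests on a choice of coordinate. Let $m=1$ and arrange that the first column of $B$ vanishes at $u_0$. After this zero is removed, the column consists of two theta functions of degree three. These are two lines in the plane of a cubic curve, and they meet in a point $P$, which determines $B$ up to constant factors. The formula for the left modification is then the formula for a quadratic Cremona transformation of $P$. The right modification preserves the images of $B$ at five of the $u_k$, hence the cross-ratios of five lines through $P$, and this property characterizes a quintic Cremona transformation. The two maps are the reflections in roots $\alpha$ and $\delta-\alpha$, so their product is Sakai's translation. No addition formula, calculation of base points or theory of moduli spaces is needed. The linear problem and its deformations are those of \cite{OR}, but we prove everything that we use about them.

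In \S\ref{sec:back} we recall theta functions and the definition of the elliptic Painlev\'e equation. In \S\ref{sec:linear} we derive the explicit matrix $B$, and in \S\ref{sec:def} the matrix $R$, both for general $m$. The main theorem is proved in \S\ref{sec:main}, where we also identify the remaining symmetries.

\section{Background}\label{sec:back}

Let $p,q\in\C^*$ with $|p|<1$, and let $\cC=\C^*/p^{\Z}$. An expression such as $z/cu$ means $z/(cu)$. The function $\theta(z)=\prod_{k\ge0}(1-p^kz)(1-p^{k+1}/z)$ satisfies
\begin{equation}\label{theta}
\theta(pz)=\theta(1/z)=-z^{-1}\theta(z).
\end{equation}
We write $\theta(z_1,\dots,z_n)=\theta(z_1)\cdots\theta(z_n)$ and $[x,y]=y\,\theta(x/y)=-[y,x]$.

For $n\ge1$, let $V_n(c)$ be the space of holomorphic functions on $\C^*$ with $f(pz)=c(-z)^{-n}f(z)$. It is classical that $V_n(c)$ has dimension $n$, and that its elements are the constant multiples of the products $\theta(z/a_1,\dots,z/a_n)$ with $a_1\cdots a_n=c$. In particular, $n-1$ zeros on $\cC$ determine an element up to a constant. For a basis $\phi_1,\dots,\phi_n$ this gives the elliptic Vandermonde formula
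\begin{equation}\label{vdm}
\det\big(\phi_j(z_i)\big)=\mathrm{const}\cdot\theta(z_1\cdots z_n/c)\prod_{i<j}[z_i,z_j],\qquad \mathrm{const}\ne0,
\end{equation}
since in each variable both sides lie in $V_n(c)$ and vanish at the other $n-1$ variables.

Let $\Pi_h$ be the projective plane whose space of linear forms is $V_3(h)$. We identify a point with the two-dimensional space $\langle a,b\rangle$ of forms that vanish there. The map $z\mapsto\{a:a(z)=0\}$ embeds $\cC$ in $\Pi_h$ as a smooth cubic, and a form of degree $d$ restricts to an element of $V_{3d}(h^d)$.

We next recall the Cremona action \cite{DO,Sakai,KMNOY}. Let $\Lambda$ be the lattice with orthogonal basis $\ell,\eps_1,\dots,\eps_9$, where $\ell^2=1$ and $\eps_i^2=-1$. Put
\[
\delta=3\ell-\eps_1-\dots-\eps_9,\qquad \alpha_{ijk}=\ell-\eps_i-\eps_j-\eps_k\quad(i,j,k\text{ distinct}).
\]
A root is a vector $\alpha$ with $\alpha^2=-2$ and $\alpha\cdot\delta=0$. Modulo $\delta$, the roots are the vectors $\eps_i-\eps_j$ and $\pm\alpha_{ijk}$. The reflections $s_\alpha(x)=x+(x\cdot\alpha)\alpha$ generate the affine Weyl group $W=W(E_8^{(1)})$. This group is transitive on the roots, and is already generated by the permutations of the $\eps_i$ and any one $s_{\alpha_{ijk}}$. The translation by a root $\alpha$ is
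\begin{equation}\label{transl}
t_\alpha=s_{\delta-\alpha}s_\alpha:\quad x\mapsto x-(x\cdot\delta)\alpha+(x\cdot\delta+x\cdot\alpha)\delta .
\end{equation}

A set of parameters is a homomorphism $\chi:\Lambda\to\C^*$, given by the numbers $h=\chi(\ell)$ and $e_i=\chi(\eps_i)$. We always assume that
\begin{equation}\label{nonodal}
\chi(\alpha)\notin p^{\Z}\quad\text{for every root }\alpha .
\end{equation}
The points $e_1,\dots,e_9$ of the cubic in $\Pi_h$ are then distinct, with no three on a line and no six on a conic. Blowing them up gives a surface $X_\chi$ with Picard group $\Lambda$, where $\ell$ is the class of a line and the $\eps_i$ are the exceptional classes.

We say that a birational map of planes \emph{realizes} $w\in W$ if it lifts to an isomorphism $X_\chi\to X_{\chi'}$ that acts on divisor classes by $w$. For given $\chi$ and $\chi'$ there is at most one such map, because an automorphism acting trivially on $\Lambda$ is a projective transformation fixing the nine points. The \emph{rescaling} $z\mapsto cz$ of the cubic replaces $\chi(x)$ by $\chi(x)c^{x\cdot\delta}$ and realizes the identity. Permutations are realized by relabeling the points. The remaining generator is realized by the standard quadratic transformation, which we need in the following form.

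\begin{lem}\label{quadratic}
Let $\alpha=\alpha_{ijk}$ and $c=\chi(\alpha)$, so that $\chi'=\chi\circ s_\alpha$ is obtained by multiplying $h,e_i,e_j,e_k$ by $c$. Write a generic point of $\Pi_h$ as $\langle a,b\rangle$ with $a(e_i)=b(e_j)=0$. Then $s_\alpha$ is realized by
\begin{equation}\label{quadmap}
\langle a,b\rangle\mapsto\left\langle\frac{\theta(z/ce_i)}{\theta(z/e_i)}\,a,\ \frac{\theta(z/ce_j)}{\theta(z/e_j)}\,b\right\rangle .
\end{equation}
\end{lem}

\begin{proof}
Restriction to the cubic, followed by division by $\theta(z/e_i,z/e_j,z/e_k)$, identifies the quadratic forms vanishing at $e_i,e_j,e_k$ with $V_3(ch)$. The quadratic transformation centered at these points is therefore a map $\Pi_h\dashrightarrow\Pi_{ch}$ that preserves the coordinate $z$ on the cubic. The line through $e_j$ and $e_k$ is $\theta(z/ce_i,z/e_j,z/e_k)$, so it is contracted to the point $ce_i$. The other two sides of the triangle go to $ce_j$ and $ce_k$. Hence the map lifts to an isomorphism $X_\chi\to X_{\chi'}$, which acts on classes by $s_\alpha$.

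The product of $a$ with the line through $e_j$ and $e_k$ is a conic through the three centers and the point $\langle a,b\rangle$. Our identification takes it to the first function on the right of \eqref{quadmap}, which therefore vanishes at the image point. The same argument applies to $b$.
\end{proof}

By composition, every $w\in W$ is realized, with $\chi'$ any rescaling of $\chi\circ w^{-1}$. If $\chi(\delta)=1/q$, then \eqref{transl} shows that $\tilde\chi(x)=\chi(x)q^{x\cdot\alpha}$ is a rescaling of $\chi\circ t_\alpha^{-1}$.

\begin{defn}[\cite{Sakai,KMNOY}]\label{def:ell}
The \emph{elliptic Painlev\'e equation} in the direction of a root $\alpha$ is the map $X_\chi\to X_{\tilde\chi}$ that realizes $t_\alpha$.
\end{defn}

Different roots give conjugate maps. The second factor $s_{\delta-\alpha}$ of $t_\alpha$ can be recognized without a formula. The underlying fact about quintic transformations is classical, and goes back to the problem of projectivity \cite{Sturm}.

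\begin{lem}\label{quintic}
Let $\alpha=\alpha_{ijk}$ and $c=\chi(\alpha-\delta)$, and let $\chi'$ be obtained by multiplying $h,e_i,e_j,e_k$ by $c$. Choose five of the six points $e_l$ with $l\ne i,j,k$. If a birational map $\Pi_h\dashrightarrow\Pi_{ch}$ preserves the cross-ratios of the lines joining a generic point to these five points, then it realizes $s_{\delta-\alpha}$.
\end{lem}

\begin{proof}
We have $\chi'(x)=\chi(x)c^{x\cdot\alpha}=\chi(s_{\delta-\alpha}x)\,c^{x\cdot\delta}$, so some isomorphism $\varphi:X_\chi\to X_{\chi'}$ realizes $s_{\delta-\alpha}$. Number the five points $1,\dots,5$. On either surface, the proper transform $H_{rs}$ of the line through $e_r$ and $e_s$ is the only curve of class $\ell-\eps_r-\eps_s$. For $r,s\le5$ this class is orthogonal to $\delta-\alpha=2\ell-\sum_{l\ne i,j,k}\eps_l$, so $\varphi$ takes $H_{rs}$ to $H_{rs}$. The cross-ratio
\[
\rho_4(P)=\frac{\det(P,e_1,e_3)\det(P,e_2,e_4)}{\det(P,e_1,e_4)\det(P,e_2,e_3)}
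\]
is the unique function with divisor $H_{13}+H_{24}-H_{14}-H_{23}$ that equals $1$ on $H_{12}$. Hence $\varphi$ preserves $\rho_4$, and likewise the function $\rho_5$ formed with $e_5$ in place of $e_4$. The level curves of $\rho_4$ and $\rho_5$ are conics through $e_1,e_2,e_3$, and a generic pair of them meets in just one further point. So $\rho_4$ and $\rho_5$ determine a generic point, and the given map is $\varphi$.
\end{proof}

\section{The linear problem}\label{sec:linear}

Fix $m\ge1$ and $u_0,\dots,u_{2m+5},L,\eta\in\C^*$ with
\begin{equation}\label{Ldef}
L^2=u_0u_1\cdots u_{2m+5}.
\end{equation}
For a set $S$ of indices write $u_S=\prod_{k\in S}u_k$, and similarly for other variables. We take the parameters to be generic, in the precise sense that none of the numbers
\begin{equation}\label{generic}
u_i/u_j\ \ (i\ne j),\qquad u_iu_j/\eta,\qquad \eta^ru_S/L\ \ (r\in\Z,\ |S|+2r=m+3)
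\end{equation}
lies in $p^{\Z}q^{\Z}$. Following \cite{OR}, we consider $2\times2$ matrices $B(z)$ with entries in $V_{m+3}(L)$, subject to three conditions.
\begin{itemize}
\item[$(A_1)$] $\det B(z)$ is a nonzero constant multiple of $\prod_{k=0}^{2m+5}\theta(z/u_k)$.
\item[$(A_2)$] For $0\le k\le 2m+2$, a given vector $(x_k,y_k)$ spans $\ker B(u_k)$.
\item[$(A_3)$] At $v_1=u_{2m+4}$, $v_2=u_{2m+5}$ and $v_3=u_{2m+3}$, the image of $B$ is spanned by $(0,1)$, $(1,0)$ and $(1,1)$ respectively.
\end{itemize}
Under $(A_1)$ the zeros of the determinant are simple, so $K_k=\ker B(u_k)$ and $I_k=\im B(u_k)$ are lines. Since $B(\eta/qu_k)$ is invertible, $K_k$ is also the kernel of $A(u_k)$.

For $S\subset\{0,\dots,2m+2\}$ with complement $\bar S$, and for $\mu=1,2$, put
\[
\lambda_S=\frac{x_Sy_{\bar S}}{\prod_{i\in S,\,j\in\bar S}[u_i,u_j]},\qquad
\Phi_\mu(S;z)=\frac1{v_\mu}\,\theta\Big(\frac{v_\mu zu_S}{L},\frac{v_\mu u_{\bar S}}{L}\Big)\prod_{i\in S}[z,u_i].
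\]
Up to the constant factor $u_0\cdots u_{2m+2}$, the matrix of \cite[\S3]{OR} has the rows
\begin{equation}\label{Bexplicit}
b_\mu(z)=\frac{\theta(z/v_\mu)}{\theta(v_3/v_\mu)}
\Bigg(\sum_{|S|=m+1}\lambda_S\Phi_\mu(S;z),\ \ (-1)^m\sum_{|S|=m+2}\lambda_S\Phi_\mu(\bar S;z)\Bigg).
\end{equation}

\begin{thm}[{cf.\ \cite[Theorem 3.1]{OR}}]\label{thm:B}
For generic $(x_k,y_k)$ the matrix \eqref{Bexplicit} satisfies $(A_1)$--$(A_3)$. Any two matrices satisfying these conditions with the same $(x_k,y_k)$ differ by a constant scalar.
\end{thm}

\begin{proof}
Let the entries of the row vector $\phi(z)$ be a basis of $V_{m+2}(L/v_\mu)$. Consider the determinant of order $2m+4$ with rows
\[
\big(x\phi(z),\,y\phi(z)\big),\qquad \big(x_k\phi(u_k),\,y_k\phi(u_k)\big)\quad(0\le k\le2m+2).
\]
Expand it along the first $m+2$ columns, evaluate the minors by \eqref{vdm}, and divide by $\prod_{i<j\le 2m+2}[u_i,u_j]$. The antisymmetry of the bracket absorbs the signs of the expansion, except for the sign $(-1)^{m+2}$ that arises in the coefficient of $y$ from moving the first row past the rows in $S$. Up to a common nonzero constant, the coefficients of $x$ and $y$ are thus the two entries in parentheses in \eqref{Bexplicit}. The determinant has a repeated row when $(z,x,y)=(u_k,x_k,y_k)$, so $B(u_k)$ annihilates $(x_k,y_k)$.

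Clearly $b_\mu(v_\mu)=0$. By \eqref{Ldef}, the numbers $v_1v_3u_S/L$ and $v_1u_{\bar S}/L$ are the reciprocals of $v_2u_{\bar S}/L$ and $v_2v_3u_S/L$, and their product is $v_1/v_2$. So \eqref{theta} gives $\Phi_1(S;v_3)=\Phi_2(S;v_3)$, and $b_1(v_3)=b_2(v_3)$. Thus $\det B$ vanishes at every $u_k$.

It remains to find one choice of kernels with $\det B\not\equiv0$, and here we use the specialization of \cite{OR}. Choose disjoint sets $S_1,S_2$ of size $m+1$ with $u_{S_1}\ne u_{S_2}$ on $\cC$. (If the products agree, exchange an element of $S_1$ with the unused index.) Take the kernel $(1,0)$ on $S_1$, $(0,1)$ on $S_2$ and $(1,1)$ at the unused index. Each sum has a single term, and $\det B\equiv0$ would mean that
\[
\Phi_1(S_1;z)\Phi_2(S_2;z)=\Phi_1(S_2;z)\Phi_2(S_1;z).
\]
Both sides are nonzero by \eqref{generic}. Their divisors differ, because $v_1u_{S_1}$ equals neither $v_1u_{S_2}$ nor $v_2u_{S_1}$ on $\cC$. This proves the first claim.

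Now let $B$ and $B'$ satisfy $(A_1)$--$(A_3)$, with rows $b_\mu$ and $b'_\mu$. Put $b_3=b_1-b_2$ and $b_3'=b_1'-b_2'$, so that $b_\mu$ and $b'_\mu$ vanish at $v_\mu$ for $\mu=1,2,3$. For $\mu\ne\nu$, the function $\det(b_\mu,b'_\nu)\in V_{2m+6}(L^2)$ vanishes at $2m+5$ of the $u_k$, so it is a constant multiple of $\det B$. By linearity the same holds for $\mu=\nu$. Hence $B'B^{-1}$ is constant. It preserves the three lines in $(A_3)$, so it is scalar.
\end{proof}

By a \emph{class} we mean a matrix satisfying $(A_1)$, taken up to invertible constant factors on both sides. A left factor does not change $A$, and a right factor conjugates it.

\section{The isomonodromic deformations}\label{sec:def}

Fix $i\ne j$ and write $\kappa=\eta/q$. For $c\in\C^*$ let
\[
D_c(z)=\diag\left(\frac{\theta(z/cu_i)}{\theta(z/u_i)},\ \frac{\theta(z/cu_j)}{\theta(z/u_j)}\right).
\]
If $I_i\ne I_j$, choose $M\in\mathrm{GL}_2(\C)$ so that the first row of $MB$ vanishes at $u_i$ and the second at $u_j$. If $K_i\ne K_j$, choose $N\in\mathrm{GL}_2(\C)$ so that the same holds for the columns of $BN$. The left and right modifications are
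\begin{equation}\label{EF}
E_{ij}B=D_cMB\quad\Big(c=\frac{\kappa}{u_iu_j}\Big),\qquad
F_{ij}B=BND_c\quad\Big(c=\frac{\eta}{u_iu_j}\Big).
\end{equation}
Each of these matrices is holomorphic and satisfies $(A_1)$ with $u_i,u_j,L$ multiplied by $c$. The new parameters are again generic. Since $M$ and $N$ are unique up to diagonal factors, both operations are defined on classes. Each is an involution, because a second application multiplies by $D_c^{-1}$. The composite
\[
T_{ij}=F_{ij}\circ E_{ij}
\]
multiplies $u_i,u_j,L$ by $q$. Our $E_{ij}$ and $F_{ij}$ are those of \cite[\S4]{OR} with the labels of the two new points exchanged, which does not affect $T_{ij}$.

The kernel of $E_{ij}B$ at its $i$th point $\kappa/u_j$ is the kernel of the second row of $MB(\kappa/u_j)$. This is $B(\kappa/u_j)^{-1}I_j=\im A(u_j)$. So in the second step of $T_{ij}$, the columns of $N$ span $\im A(u_j)$ and $\im A(u_i)$, in that order. Put
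\[
\psi_{\omega,u}(z)=z^{-1}\theta(z/u,\,zu/\omega),
\]
which is invariant under $z\mapsto\omega/z$ by \eqref{theta}.

\begin{thm}\label{thm:gauge}
Suppose that $\tilde B=T_{ij}B$ is defined, let $N$ be as above, and let
\[
R_0(z)=\diag\big(\psi_{\eta,qu_i}(z),\psi_{\eta,qu_j}(z)\big)^{-1}N^{-1}.
\]
Then the matrix $\tilde A$ formed from $\tilde B$ satisfies $R_0(qz)A(z)=\tilde A(z)R_0(z)$. The kernel of $\tilde B$ is $R_0(u_l)K_l$ at $u_l$ for $l\ne i,j$, and is spanned by $(1,0)$ at $qu_i$ and by $(0,1)$ at $qu_j$.
\end{thm}

\begin{proof}
By \eqref{EF},
\begin{align*}
\tilde B(z)&=\diag\left(\frac{\theta(zu_j/\kappa)}{\theta(z/u_i)},\frac{\theta(zu_i/\kappa)}{\theta(z/u_j)}\right)MB(z)N
\diag\left(\frac{\theta(z/qu_i)}{\theta(zu_j/\kappa)},\frac{\theta(z/qu_j)}{\theta(zu_i/\kappa)}\right)\\
&=\diag\big(\psi_{\kappa,u_i}(z),\psi_{\kappa,u_j}(z)\big)^{-1}MB(z)R_0(z)^{-1},
\end{align*}
where we moved the scalar $z/\theta(zu_i/\kappa,zu_j/\kappa)$ from the last factor to the first. The factor to the left of $B(z)$ is now invariant under $z\mapsto\kappa/z$, so it cancels in \eqref{product}. Hence $\tilde A(z)=R_0(\kappa/z)A(z)R_0(z)^{-1}$, and $R_0(\kappa/z)=R_0(qz)$ by the invariance of $R_0$ under $z\mapsto\eta/z$. The kernels can be read from the two expressions for $\tilde B$.
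\end{proof}

The elliptic Garnier system of \cite{OR} is generated by these modifications and one more operation. On classes it is
\begin{equation}\label{iota}
\iota B(z)=z^{m+3}B(\eta/z)^{T},\qquad (u_k,L,\eta)\mapsto(\eta/u_k,\ \eta^{m+3}/L,\ q\eta).
\end{equation}

\section{The case \texorpdfstring{$m=1$}{m=1} and Sakai's equation}\label{sec:main}

Let $m=1$. To the parameters of the linear problem we attach the homomorphism $\chi$ with
\begin{equation}\label{dictionary}
h=\frac{L}{u_0},\qquad e_l=u_l\quad(1\le l\le7),\qquad e_8=\frac{\eta}{u_0},\qquad e_9=\frac{qL}{\eta u_0}.
\end{equation}
Then $\chi(\delta)=1/q$ by \eqref{Ldef}. For distinct $i,j,k\in\{1,\dots,7\}$, its values on roots are
\[
\renewcommand{\arraystretch}{2}
\begin{array}{cccccccc}
\eps_i-\eps_j&\eps_i-\eps_8&\eps_i-\eps_9&\eps_8-\eps_9&\alpha_{ijk}&\alpha_{ij8}&\alpha_{ij9}&\alpha_{i89}\\ \hline
\dfrac{u_i}{u_j}&\dfrac{u_0u_i}{\eta}&\dfrac{\eta u_0u_i}{qL}&\dfrac{\eta^2}{qL}&\dfrac{L}{u_0u_iu_ju_k}&\dfrac{L}{\eta u_iu_j}&\dfrac{\eta}{qu_iu_j}&\dfrac{u_0}{qu_i}
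\end{array}
\]
so \eqref{nonodal} follows from \eqref{generic}. To the matrix $B$ we attach
\begin{equation}\label{Pdef}
P(B)=\langle a,b\rangle\subset V_3(h),\qquad\text{where}\quad
B(z)\begin{pmatrix}x_0\\y_0\end{pmatrix}=\theta(z/u_0)\begin{pmatrix}a(z)\\b(z)\end{pmatrix}
\end{equation}
and $(x_0,y_0)$ spans $K_0$. This space depends only on the class of $B$.

\begin{lem}\label{plane}
\begin{enumerate}
\item[(i)] $P(B)$ is a point of $\Pi_h$. Every point off the cubic comes from exactly one class, and a representative can be chosen to depend rationally on the point.
\item[(ii)] The classes in which two of the $K_k$, or two of the $I_k$, coincide lie in finitely many one-parameter families.
\end{enumerate}
\end{lem}

\begin{proof}
No matrix satisfying $(A_1)$ has an entry that is identically zero. Otherwise its determinant would be a product of two elements of $V_4(L)$, and four of the $u_k$ would have product $L$ on $\cC$. Applying this to all matrices in the class shows that the two components of $B(z)v$ are linearly independent for every constant $v\ne0$. In particular $P(B)$ is a point.

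Let $n$ be $1$ or $2$, let $S$ be a set of $n$ indices, and prescribe the first column of $B$ to be $\prod_{k\in S}\theta(z/u_k)\,(a,b)^T$, where $a,b\in V_{4-n}(L/u_S)$ have no common zero. After scaling the second column $(f,g)^T$, condition $(A_1)$ becomes the linear equation
\begin{equation}\label{bezout}
ag-bf=\prod_{k\notin S}\theta(z/u_k).
\end{equation}
The map $(f,g)\mapsto ag-bf$ from $V_4(L)^2$ to $V_{8-n}(L^2/u_S)$ has kernel $V_n(u_S)\cdot(a,b)$, of dimension $n$, so it is onto. Hence \eqref{bezout} is solvable, and modulo multiples of the first column the solution depends on $n-1$ parameters.

Taking $S=\{0\}$ proves (i). If two kernels coincide, we may take $n=2$. Then $a,b$ form a basis of $V_2(L/u_S)$, so they have no common zero and are unique up to row operations. This proves (ii) for kernels, and transposition proves it for images.
\end{proof}

If $P(B)$ lies on the cubic, then the common zero of $a$ and $b$ is a zero of $\det B(z)/\theta(z/u_0)$, so $K_0=K_l$ for some $l\neq0$. Therefore, in any two-parameter family of distinct classes, the generic member has distinct kernels and distinct images and is determined by $P(B)$. The operations $E_{ij}$, $F_{ij}$, $\iota$ and the permutations of the $u_k$ are invertible, and rational in the coefficients of $B$. It follows that they induce birational maps of planes.

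The images of $B$ are visible in the plane. By \eqref{Pdef},
\begin{equation}\label{images}
I_l=\big(a(e_l):b(e_l)\big)\qquad(1\le l\le7),
\end{equation}
and $(a:b)$ is the projection from $P(B)$. So the cross-ratios of the $I_l$ are those of the lines joining $P(B)$ to the $e_l$.

\begin{lem}\label{reflections}
Let $i,j\in\{1,\dots,7\}$ be distinct and let $\alpha=\alpha_{ij9}$. Then $E_{ij}$ realizes $s_\alpha$ and $F_{ij}$ realizes $s_{\delta-\alpha}$.
\end{lem}

\begin{proof}
Multiplying $u_i,u_j,L$ by $c$ multiplies $h,e_i,e_j,e_9$ by $c$ and fixes the other $e_l$.

For $E_{ij}$ we have $c=\eta/qu_iu_j=\chi(\alpha)$. After replacing $B$ by $MB$ we have $a(e_i)=b(e_j)=0$. Left multiplication by $D_c$ preserves $K_0$, and its effect on $\langle a,b\rangle$ is \eqref{quadmap}. So Lemma \ref{quadratic} applies.

For $F_{ij}$ we have $c=\eta/u_iu_j=\chi(\alpha-\delta)$. Right multiplication by $ND_c$ preserves the five images $I_l$ with $l\ne0,i,j$. So Lemma \ref{quintic} applies, by \eqref{images}.
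\end{proof}

We now return to the coordinates of \cite[\S5]{OR}. Let $K_0,K_1,K_2$ be spanned by $(1,0),(0,1),(1,1)$, and put
\[
\xi=\big((x_3:y_3),(x_4:y_4)\big)\in(\mathbb{P}^1)^2 .
\]
Let $B_\xi$ be the matrix \eqref{Bexplicit} with these kernels and $A_\xi$ the matrix \eqref{product} formed from it. Write $\tilde B_\xi$ and $\tilde A_\xi$ for the same matrices with $u_3,u_4,L$ multiplied by $q$. A generic class has a representative with these $K_0,K_1,K_2$ that satisfies $(A_3)$. The resulting rational map $P\mapsto\xi$ is generically injective by Theorem \ref{thm:B}. So it is birational, and its inverse is given by the first column of $B_\xi$:
\begin{equation}\label{coordinate}
P=\left\langle\frac{(B_\xi)_{11}(z)}{\theta(z/u_0)},\ \frac{(B_\xi)_{21}(z)}{\theta(z/u_0)}\right\rangle .
\end{equation}

\begin{thm}[{cf.\ \cite[Theorem 5.3]{OR}}]\label{main}
Let $\xi$ be generic and let $A=A_\xi$. Put
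\begin{equation}\label{R}
R(z)=G\,\diag\big(\psi_{\eta,qu_3}(z),\psi_{\eta,qu_4}(z)\big)^{-1}N^{-1},
\end{equation}
where the columns of $N$ span $\im A(u_4)$ and $\im A(u_3)$, and the constant matrix $G$ is fixed up to a scalar by $R(u_l)K_l=K_l$ for $l=0,1,2$. Then the compatibility condition
\[
R(qz)A_\xi(z)=\tilde A_{\tilde\xi}(z)R(z)
\]
holds for exactly one $\tilde\xi$, namely the pair of lines spanned by the columns of $G$. In the coordinate \eqref{coordinate}, the map $\xi\mapsto\tilde\xi$ is the elliptic Painlev\'e equation with parameters \eqref{dictionary} in the direction $\alpha_{349}$.
\end{thm}

\begin{proof}
Let $\alpha=\alpha_{349}$. By Lemma \ref{reflections}, $T_{34}$ realizes $s_{\delta-\alpha}s_\alpha=t_\alpha$, so it is the elliptic Painlev\'e equation. In particular $T_{34}B_\xi$ is generic. Its kernels are therefore distinct, and $G$ exists.

By Theorem \ref{thm:gauge}, the first five kernels of $(T_{34}B_\xi)G^{-1}$ are $K_0,K_1,K_2$ and the two lines $\tilde\xi$ spanned by the columns of $G$. By Theorem \ref{thm:B}, this matrix equals $\tilde B_{\tilde\xi}$ up to a constant left factor. So $\xi\mapsto\tilde\xi$ is the map $T_{34}$, and Theorem \ref{thm:gauge} gives the compatibility condition with $R=GR_0$. Conversely, the compatibility condition determines $\tilde A_{\tilde\xi}$, whose kernels at $qu_3$ and $qu_4$ are $\tilde\xi$.
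\end{proof}

\begin{rem}
The matrix \eqref{R} is the deformation matrix of \cite{OR}. Write $\Psi=\diag(\psi_{\eta,qu_3},\psi_{\eta,qu_4})$. Their right multiplier $R_r$, evaluated after the left modification, is $N\Psi(z)\Psi(z_0)^{-1}N^{-1}$ for an auxiliary point $z_0$. They follow it by the constant matrix that restores $K_0,K_1,K_2$ and take the inverse, which gives \eqref{R} up to a scalar. In the arXiv version the theorem is printed with $R_l$ in place of $R_r$, although $R_l$ cancels from \eqref{product}, and the letters $E$ and $F$ are interchanged between \S4 and \S5.
\end{rem}

In the course of their proof, Ormerod and Rains show that the whole symmetry group acts by isomorphisms of Sakai's surfaces. They include the substitution $\eta\mapsto qL/\eta$, which leaves $B$ unchanged. Our proof of Theorem \ref{main} does not need this, but the same coordinate gives it quickly.

For $\iota$ we use a classical fact \cite[\S8.7]{Dolgachev}. Take seven points of the plane, with no three on a line and no six on a conic. The \emph{Geiser involution} sends $P$ to the ninth base point of the pencil of cubics through $P$ and the seven points. It lifts to an automorphism of the blowup at the seven points, and acts on divisor classes by an element $\gamma\in W(E_7)\subset W$.

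\begin{thm}\label{group}
The permutations of the $u_k$, all $E_{ij}$ and $F_{ij}$, the map $\iota$ and the substitution $\eta\mapsto qL/\eta$ realize elements of $W(E_8^{(1)})$, and these elements generate $W(E_8^{(1)})$.
\end{thm}

\begin{proof}
Permutations of $u_1,\dots,u_7$ fix $P$ and permute $e_1,\dots,e_7$. The substitution fixes $P$ and exchanges $e_8$ with $e_9$. The exchange of $u_0$ and $u_1$ multiplies $h,e_1,e_8,e_9$ by $u_0/u_1=\chi(\alpha_{189}-\delta)$ and preserves $I_2,\dots,I_7$. By Lemma \ref{quintic} it realizes $s_{\delta-\alpha_{189}}$. This covers all permutations, and so by Lemma \ref{reflections} and conjugation all $E_{ij}$ and $F_{ij}$. Since $s_{\delta-\alpha_{189}}(\delta-\alpha_{129})=\eps_2-\eps_8$, the group obtained contains every permutation of the $\eps_i$. It also contains $s_{\alpha_{129}}$, so it is $W$.

To treat $\iota$, write $\theta_0=\theta(z/u_0)$ and bring a generic $B$ to the form
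\[
B=\begin{pmatrix}\theta_0a&\theta_0b'\\ \theta_0b&d\end{pmatrix},\qquad P(B)=\langle a,b\rangle,\quad P(B^T)=\langle a,b'\rangle .
\]
For $f\in V_2(h/u_0)$, the product $f\theta_0$ is a linear form on $\Pi_h$, and $fd\in V_6(h^2)$ is the restriction of a unique quadratic form. The cubic form $a\cdot(fd)-(f\theta_0)\,b\,b'$ restricts to $f\det B/\theta_0$. As $f$ varies we obtain a pencil of cubics through $e_1,\dots,e_7$, each of which contains the divisor $P(B)+P(B^T)$ cut on the line $a=0$ by $bb'=0$. So transposition is the Geiser involution.

On $\cC$ this involution is $z\mapsto h^3/(e_1\cdots e_7z)=h/u_0z$. By \eqref{iota}, $\iota$ is its composite with the projective map induced by $z\mapsto\eta/z$, which takes $e_1,\dots,e_7$ to their new values. The composite sends $e_8$ to $\eta^2/h$ and $e_9$ to $qu_0$, which by \eqref{dictionary} are the new $e_9$ and $e_8$. Hence $\iota$ realizes $\gamma s_{\eps_8-\eps_9}$.
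\end{proof}

\section{Discussion}

The coordinate $P$ was suggested by the classical geometry of Cayley octads \cite{DO,Dolgachev}. The space $V_4(L)$ embeds $\cC$ in $\mathbb{P}^3$, where $u_0,\dots,u_7$ are the base points of a net of quadrics. A generic $B$ gives a quadric $\det B=0$ of this net together with a ruling, and $P(B)$ is the line of that ruling through $u_0$, viewed in the projection from $u_0$. The linear problem adds the two points $e_8$ and $e_9$ to this picture. Sections \ref{sec:linear} and \ref{sec:def} hold for every $m$, whereas the plane model is special to $m=1$.

\end{document}
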